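\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Nonharmonic $q$-Fourier Series]{Complete Systems and Bases of
Exponentials\\ on a $q$-Quadratic Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 33D15, 42C30; Secondary 30D20, 42C10}
\keywords{Basic exponential function, $q$-Fourier series, nonharmonic Fourier
series, completeness, Schauder bases}

\begin{abstract}
We give necessary and sufficient conditions for a system of basic exponential
functions with arbitrary complex frequencies to be complete, and to be a
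basis, in the weighted $L^p$ spaces of Bustoz and Suslov and in $C[-1,1]$.
Completeness is decided by the moduli of the frequencies if and only if
$p=2$, where the criterion is the divergence of an explicit series. For every
$p$ we find the condition on the moduli which decides it for almost all
choices of signs.
\end{abstract}

\maketitle

\section{Introduction}

A nonharmonic Fourier series on $(-1,1)$ is an expansion
\begin{equation}
f(x)=\sum_{n=-\infty}^{\infty}a_n\,e^{i\lambda_nx}
\end{equation}
in which the frequencies $\pi n$ have been replaced by other distinct real
numbers. By Levinson's theorem the exponentials remain complete in
$L^2(-1,1)$ if
\begin{equation}\label{lev}
|\lambda_n|\le\pi\left(|n|+1/4\right),
\end{equation}
and by Kadec's theorem they form a Riesz basis if
\begin{equation}\label{kad}
\sup_n|\lambda_n-\pi n|<\pi/4
\end{equation}
(see \cite{Yo}). Neither condition is necessary. For the powers
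$x^{\lambda_n}$ with $0<\lambda_n\uparrow\infty$, on the other hand, M\"untz's
theorem gives an exact test: they are complete in $L^2(0,1)$ if and only if
\begin{equation}\label{mun}
\sum_n 1/\lambda_n=\infty .
\end{equation}

Our subject is the corresponding problem for the basic exponential function
$\cE_q(x;i\lambda)$, $0<q<1$, of Ismail and Zhang \cite{IZ}. Bustoz and Suslov
\cite{BS} proved that when $\lambda$ runs over the zeros
$0,\pm\omega_1,\pm\omega_2,\dots$ of a basic sine function, these functions
form a complete orthogonal system with respect to the measure
\begin{equation}\label{rho}
d\rho=\frac{(e^{2i\theta},e^{-2i\theta};q)_\infty}
{(q^{1/2}e^{2i\theta},q^{1/2}e^{-2i\theta};q)_\infty}\,d\theta,
\qquad x=\cos\theta,\quad 0\le\theta\le\pi .
\end{equation}
Ismail \cite{Is} gave another proof, based on $q$-Lommel polynomials. Suslov
\cite{Su1}, \cite[Chapter 7]{Su2} treated completeness in $L^p_\rho$ and
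obtained sufficient conditions for other frequencies. See also Abreu
\cite{Ab}, who derived sufficient conditions for related systems by comparing
Taylor coefficients of entire functions. We know of no earlier condition for
completeness which is both necessary and sufficient.

The main result of this paper is a test of the same kind as \eqref{mun}. Let
$\lambda_0,\lambda_1,\dots$ be any complex numbers with
$|\lambda_n|\uparrow\infty$. Then \emph{the system $\{\cE_q(x;i\lambda_n)\}$
is complete in $L^2_\rho$ if and only if}
\begin{equation}\label{main}
\sum_{n=1}^{\infty}
\frac{q^{-n^2/2}}{|\lambda_0\lambda_1\cdots\lambda_{n-1}|^2}=\infty ,
\end{equation}
where a vanishing factor is to be replaced by $1$. No separation, symmetry or
regularity of the frequencies is assumed.

It is natural to ask for such a criterion in every $L^p_\rho$,
$1\le p<\infty$, and in $C[-1,1]$. We give a necessary and sufficient
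condition in all these spaces, but for $p\ne2$ it involves the arguments of
the $\lambda_n$, and we prove that this cannot be avoided. The moduli do,
however, decide the question for almost all choices of signs in
$\{\pm\lambda_n\}$. We find the exact condition for every $p$; when $p>3/2$ it
is \eqref{main} again.

We also determine all the bases. They exist only for $3/2<p<3$, they are the
same for all these $p$, and every complete and uniformly minimal system is
one of them. The closest earlier result here is the description of Riesz bases
of reproducing kernels in small Fock spaces by Baranov, Dumont, Hartmann, and
Kellay \cite{BDHK}, which corresponds to Riesz bases in $L^2_\rho$; see
Remarks \ref{rem4} and \ref{rem6}.

The usual way to prove completeness is to show by Jensen's formula that an
entire function of given growth cannot have too many zeros. In the opposite
direction one has only the crude bound
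\begin{equation}
\Bigl|\prod_n(1-z/\lambda_n)\Bigr|\le\prod_n\left(1+|z/\lambda_n|\right).
\end{equation}
Our starting point is that, at the rate of growth of the basic exponential
function, these two estimates match up to a constant factor, however the zeros
may cluster.

The plan of the paper is the following. Section 2 collects the facts about
$q$-Hermite polynomials that we use, and Section 3 compares the zeros of an
entire function with its Taylor coefficients. The completeness criteria are
proved in Section 4. Section 5 deals with changes of signs and Section 6 with
bases. In Section 7 we work out examples, including the analogs of \eqref{lev}
and \eqref{kad}. One estimate, needed only for $p=1$, is left to Section 8.

\section{Basic Exponential Functions and $q$-Hermite Polynomials}

We use the notation of \cite{GR} for $q$-shifted factorials and write
\[
q=e^{-4a},\qquad a>0 .
\]
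The symbols $\lesssim$, $\gtrsim$, $\asymp$ denote inequalities up to positive
constant factors. These may depend on $q$ and on the exponents involved, and
in Sections 6 and 7 also on the sequence of frequencies.

Let $H_n(x)=H_n(x|q)$ be the continuous $q$-Hermite polynomials, and put
\begin{equation}\label{un}
u_n(\cos\theta)=\frac{H_n(\cos\theta)}{(q;q)_n}
=\sum_{k=0}^n\frac{e^{i(n-2k)\theta}}{(q;q)_k(q;q)_{n-k}} .
\end{equation}
Note that $(q;q)_n\asymp1$. The following formulas are standard (see \cite{GR}
or \cite[Sections 9--10]{BS}):
\begin{gather}
\sum_{n=0}^\infty u_n(\cos\theta)\,w^n
=\frac1{(we^{i\theta},we^{-i\theta};q)_\infty},\qquad |w|<1,\label{gen}\\
\int H_mu_n\,d\mu=\delta_{mn},\qquad
d\mu=\frac{(q,e^{2i\theta},e^{-2i\theta};q)_\infty}{2\pi}\,d\theta,
\label{orth}\\
\sum_{n=0}^\infty h^nH_n(\cos\theta)u_n(\cos\varphi)
=\frac{(h^2;q)_\infty}
{|(he^{i\theta+i\varphi},he^{i\theta-i\varphi};q)_\infty|^2},
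\qquad 0<h<1.\label{poi}
\end{gather}
The basic exponential function is given by \cite{IZ}, \cite[(9.3)]{BS}
\begin{equation}\label{exp}
e(x,z):=(qz^2;q^2)_\infty\,\cE_q(x;z)=\sum_{n=0}^\infty e^{-an^2}z^nu_n(x).
\end{equation}
As in \cite{BS}, we work with the multiple $e(x,z)$, which has no poles in $z$.

Both $d\rho$ and the probability measure $d\mu$ are comparable with
$\sin^2\theta\,d\theta$. Hence $L^p_\rho=L^p(\mu)$, and we denote by
$\|\cdot\|_p$ the norm of $L^p(\mu)$. Put
\[
X_p=L^p_\rho\quad(1\le p<\infty),\qquad X_\infty=C[-1,1],\qquad 1/p+1/p'=1 .
\]
The dual $X_p^*$ is $L^{p'}_\rho$ for $p<\infty$, with the pairing
$\langle f,\phi\rangle=\int f\phi\,d\mu$. For $p=\infty$ it is the space of
complex measures, and then $\|\phi\|_1$ means total variation. We shall use
H\"older's inequality several times in the form
\begin{equation}\label{hol}
\|f\|_2\le\|f\|_1^{1/6}\,\|f\|_{5/2}^{5/6}.
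\end{equation}

For $\phi\in X_p^*$ we write $\phi\sim\sum c_nH_n$ if
$c_n=\langle u_n,\phi\rangle$. These coefficients determine $\phi$, and
$c_n=O(n)$ by \eqref{un}. Therefore
\begin{equation}\label{tr}
F_\phi(z):=\langle e(\cdot,z),\phi\rangle=\sum_{n=0}^\infty e^{-an^2}c_nz^n
\end{equation}
is an entire function of order zero. The kernel \eqref{poi} is positive and
symmetric and has integral one in each variable, so
\begin{equation}\label{contr}
\Bigl\|\sum h^nc_nH_n\Bigr\|_{p'}\le\|\phi\|_{p'},\qquad 0<h<1 .
\end{equation}

The facts in the next lemma are of a classical kind (cf.\ \cite{Po} for the
last one). We include a proof for convenience.

\begin{lemma}\label{herm}
On $[-1,1]$ one has
\begin{gather}
|u_n(\cos\theta)|\lesssim\min(n+1,\,1/\sin\theta),\qquad u_n(1)\ge n+1,
\label{h1}\\
|u_{n+2}-u_n|\lesssim1,\qquad \bigl||u_{n+1}|-|u_n|\bigr|\lesssim1 .\label{h2}
\end{gather}
Moreover,
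\begin{equation}\label{h3}
\sup_n\|u_n\|_p<\infty\quad(p<3),\qquad\lim_{n\to\infty}\|u_n\|_3=\infty ,
\end{equation}
and the operators $P_Nf=\sum_{n\le N}\langle f,H_n\rangle u_n$ are uniformly
bounded on $X_p$ when $3/2<p<3$.
\end{lemma}

\begin{proof}
Let $0<\theta<\pi$. In the disc $|w|\le q^{-1/2}$ the function \eqref{gen} has
only the two simple poles $e^{\pm i\theta}$, and on the boundary it is bounded
uniformly in $\theta$. The residue theorem gives, uniformly in $\theta$,
\begin{equation}\label{dar}
u_n(\cos\theta)=
\frac{\operatorname{Im}\bigl(A(\theta)e^{i(n+1)\theta}\bigr)}{\sin\theta}
+O(q^{n/2}),\qquad A(\theta)=\frac1{(q,qe^{-2i\theta};q)_\infty}.
\end{equation}
Here $A$ is smooth and $|A|\asymp1$. Now \eqref{h1} follows from \eqref{un}
and \eqref{dar}. Also,
\[
u_{n\pm1}-xu_n=\pm\operatorname{Re}\bigl(A(\theta)e^{i(n+1)\theta}\bigr)+O(1)
=O(1),
\]
which implies both parts of \eqref{h2}. The first part of \eqref{h3} follows
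from \eqref{h1}. For the second, \eqref{dar} shows that
$\liminf\|u_n\|_3^3\gtrsim\int_\epsilon^{\pi/2}d\theta/\sin\theta$ for every
$\epsilon>0$.

Finally, let $3/2<p<3$. Insert \eqref{dar} and
$(q;q)_n=(q;q)_\infty+O(q^n)$ in the kernel of $P_N$. Since $p,p'<3$, the
error terms give operators with summable norms. The main terms give four
kernels of the form
\[
\frac{A_1(\theta)A_2(\varphi)}{\sin\theta\,\sin\varphi}
\sum_{n\le N}e^{in(\pm\theta\pm\varphi)}
\]
with bounded $A_1,A_2$. After the substitution
$g(\theta)=f(\cos\theta)\sin\theta$ the claim reduces to the uniform
boundedness of trigonometric partial sums in
$L^p(|\sin\theta|^{2-p}d\theta)$. This holds by \cite{HMW}, since the weight
satisfies the condition $A_p$ when $-1<2-p<p-1$.
\end{proof}

\section{Zeros and Taylor Coefficients}

Let $Z=\{z_0,z_1,\dots\}$ be a sequence of complex numbers, finite or tending
to infinity, with $|z_0|\le|z_1|\le\cdots$. Repetitions are allowed. Define
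\begin{equation}\label{bn}
r_n=\max(1,|z_n|)=e^{2at_n},\qquad
b_n=\frac{q^{-n^2/4}}{r_0r_1\cdots r_{n-1}},\qquad b_0=1,
\end{equation}
with $b_n=0$ if $Z$ has fewer than $n$ terms. When $\sum1/r_n<\infty$, we
define the \emph{canonical product} of $Z$ and its coefficients $c_n$ by
\begin{equation}\label{G}
G(z)=\prod_{|z_j|<1}(z-z_j)\prod_{|z_j|\ge1}\Bigl(1-\frac z{z_j}\Bigr)
=\sum_{n=0}^\infty e^{-an^2}c_nz^n .
\end{equation}
Since $r_n^n\ge e^{an^2}/b_n$, the condition $\sum1/r_n<\infty$ holds whenever
$b_n$ grows at most exponentially.

\begin{lemma}\label{key}
Suppose that $\sum1/r_n<\infty$. For all $n\ge0$ and $\tau\ge0$,
\begin{align}
b_n&\le\sum_{k\ge0}|c_k|\,e^{-a(n-k)^2},\label{k1}\\
|c_n|&\le C\,\sup_{k\ge0}\,b_k\,e^{-\tau|n-k|},\label{k2}
\end{align}
where $C$ depends only on $q$ and $\tau$. In particular,
\begin{equation}\label{k3}
\|b\|_{\ell^s}\asymp\|c\|_{\ell^s},\qquad1\le s\le\infty .
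\end{equation}
\end{lemma}

\begin{proof}
For real $t$ put $J(t)=2a\sum_j(t-t_j)_+$. As the $t_j$ are nondecreasing,
\begin{equation}\label{J}
J(t)=\max_k\,2a\sum_{j<k}(t-t_j)
=at^2+\max_k\bigl(\log b_k-a(t-k)^2\bigr).
\end{equation}
By Jensen's formula, $J(n)$ is the mean of $\log|G|$ over the circle
$|z|=e^{2an}$. Hence
\[
an^2+\log b_n\le J(n)\le\log\sum_k|c_k|\,e^{-ak^2+2akn},
\]
which is \eqref{k1}.

Next, consider the even probability density
$\kappa(y)=2ae^{2ay}(1+e^{2ay})^{-2}$. We have
\[
\log(1+e^{2at})=2a\int_{-\infty}^\infty(t+y)_+\,\kappa(y)\,dy,
\]
because both sides vanish at $-\infty$ and have second derivative
$2a\kappa(t)$. The $j$th factor in \eqref{G} has modulus at most $1+|z|/r_j$.
So Cauchy's inequality on the circle $|z|=e^{2an}$ gives
\begin{equation}\label{maj}
an^2+\log|c_n|\le\sum_j\log\bigl(1+e^{2a(n-t_j)}\bigr)
=\int_{-\infty}^\infty J(n+y)\,\kappa(y)\,dy .
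\end{equation}
(This is the classical majorant of a product of genus zero, written in a
logarithmic variable.) Let $M$ be the supremum in \eqref{k2}. Then
$\log b_k\le\log M+\tau|y|+\tau|n+y-k|$, and \eqref{J} yields
\[
J(n+y)\le a(n+y)^2+\log M+\tau|y|+\frac{\tau^2}{4a}.
\]
We insert this in \eqref{maj}. The term $2any$ has integral zero, so
\[
\log|c_n|\le\log M+\frac{\tau^2}{4a}
+\int_{-\infty}^\infty(ay^2+\tau|y|)\,\kappa(y)\,dy .
\]
This proves \eqref{k2}. Young's convolution inequality now gives \eqref{k3}.
\end{proof}

We also need the effect of adding points to an infinite sequence $Z$. If
$\widetilde Z$ contains $Z$ and a further term $w$, then its numbers
\eqref{bn} satisfy
\begin{equation}\label{add}
\widetilde b_{n+1}\ge\frac{e^{a(2n+1)}}{\max(1,|w|)}\,b_n .
\end{equation}
If $w$ is the only new term, equality holds for all large $n$.

\section{Completeness of Nonharmonic $q$-Exponential Systems}

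From now on $\Lambda=\{\lambda_n\}_{n\ge0}$ is a sequence of complex numbers
with $|\lambda_0|\le|\lambda_1|\le\cdots$ and $|\lambda_n|\to\infty$. We apply
the notation of Section 3 to
\[
z_n=i\lambda_n .
\]
Let $\cE(\Lambda)$ be the system of functions $e(x,z_n)$. A frequency that
occurs $m$ times contributes, as usual, the derivatives $\partial_z^ke(x,z)$,
$0\le k<m$. The system is \emph{complete} in $X_p$ if its linear span is
dense. By the Hahn--Banach theorem, it is incomplete exactly when $F_\phi$
vanishes on $Z$, with multiplicities, for some nonzero $\phi\in X_p^*$. (For
the same reason a set of frequencies with a finite limit point always gives a
complete system, so nothing is lost by assuming $|\lambda_n|\to\infty$.)

\begin{theorem}\label{Lp}
Let $1\le p\le\infty$. The system $\cE(\Lambda)$ is incomplete in $X_p$ if and
only if $\sum1/r_n<\infty$ and
\begin{equation}\label{ser}
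\sum_{n=0}^\infty c_nH_n(x|q),
\end{equation}
with $c_n$ defined by \eqref{G}, is the $q$-Hermite series of an element of
$X_p^*$.
\end{theorem}

\begin{proof}
If \eqref{ser} is the series of $\phi\in X_p^*$, then $F_\phi=G$, and the
system is incomplete.

Conversely, let $\phi\in X_p^*$ be nonzero and let the zero sequence
$\widetilde Z$ of $F_\phi$ contain $Z$. Since $F_\phi$ has order zero, we have
$\sum1/r_n<\infty$, and $F_\phi$ is a constant multiple of the canonical
product of $\widetilde Z$. If $\widetilde Z=Z$, we are done. Suppose that
$\widetilde Z\ne Z$. The coefficients of $\phi$ are $O(n)$, so
$\widetilde b_n=O(n)$ by \eqref{k1}. Then $b_n=O(ne^{-2an})$ by \eqref{add},
and $c_n=O(e^{-an})$ by \eqref{k2} with $\tau=a$. Thus \eqref{ser} converges
uniformly, and its sum belongs to every $X_p^*$.
\end{proof}

For $p=2$ the coefficients $c_n$ can be eliminated. This is our main result.

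\begin{theorem}\label{L2}
The system $\cE(\Lambda)$ is complete in $L^2_\rho$ if and only if
\begin{equation}\label{crit}
\sum_{n=0}^\infty b_n^2
=\sum_{n=0}^\infty\frac{q^{-n^2/2}}{(r_0r_1\cdots r_{n-1})^2}=\infty .
\end{equation}
More precisely, let $m\ge0$ be an integer. The system remains complete after
the removal of $m$ frequencies if and only if $\sum q^{mn}b_n^2=\infty$. Its
closed span has codimension greater than $m$ if and only if
$\sum q^{-mn}b_n^2<\infty$.
\end{theorem}

\begin{proof}
By Theorem \ref{Lp} and \eqref{orth}, incompleteness means that
$\sum1/r_n<\infty$ and $c\in\ell^2$. By \eqref{k3} and the observation after
\eqref{G}, this is equivalent to $b\in\ell^2$.

By the case of equality in \eqref{add}, removing or adding $m$ frequencies
multiplies $b_n^2$ by $q^{mn}$ or $q^{-mn}$, respectively, up to a constant
factor and a shift of the index. This proves the assertion on removal. If the
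codimension exceeds $m$, the system stays incomplete after $m$ frequencies are
added, so $\sum q^{-mn}b_n^2<\infty$. Conversely, if this series converges,
then by \eqref{k3} each of the canonical products $G,zG,\dots,z^mG$ has the
form $F_\phi$ with $\phi\in L^2_\rho$. This gives $m+1$ linearly independent
functionals annihilating the system.
\end{proof}

\begin{corollary}\label{cor}
Let $1\le p\le\infty$.

{\rm(a)} If $b_n/n$ is unbounded, then $\cE(\Lambda)$ is complete in $X_p$. If
$\sum nb_n<\infty$, it is incomplete in $X_p$.

{\rm(b)} Completeness in $X_p$ is not affected when finitely many frequencies
are replaced by the same number of others.
\end{corollary}

\begin{proof}
(a) Incompleteness gives $c_n=O(n)$ by Theorem \ref{Lp}, hence $b_n=O(n)$ by
\eqref{k1}. If $\sum nb_n<\infty$, then $\sum n|c_n|<\infty$ by \eqref{k2},
and \eqref{ser} converges uniformly.

(b) Suppose that the system is incomplete, and let $G_1$ be the canonical
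product with one factor omitted. By Theorem \ref{Lp}, both $G$ and $G_1$ have
the form $F_\phi$ with $\phi\in X_p^*$. So does $(z-w)G_1(z)$ for every $w$,
being a linear combination of them.
\end{proof}

\begin{remark}\label{rem4}
Computing the norms of monomials shows that the functions $F_\phi(q^{1/2}z)$,
$\phi\in L^2_\rho$, make up the small Fock space of \cite{BL}, \cite{BDHK}.
This is the space of entire functions which are square integrable over the
plane with the weight $\exp(-2(\log^+|z|)^2/\log q^{-1})$. Theorem \ref{L2}
therefore also describes all zero sequences of this space. That \eqref{crit}
implies completeness is the familiar Jensen argument; compare \cite{BDHK} and
\cite{Ko}. The point of the theorem is the converse, for every choice of
arguments. In the classical Fock space, Hou and Yang \cite{HY} obtain a
converse of this type for certain unions of rotation orbits.
\end{remark}

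\section{Dependence on the Signs of the Frequencies}

Let $\eps_0,\eps_1,\dots$ be independent random signs, each equal to $\pm1$
with probability $1/2$, and let $\Lambda_\eps=\{\eps_n\lambda_n\}$. The
function
\begin{equation}
\sigma(x)=\Bigl(\sum_{n=0}^\infty b_n^2\,u_n^2(x)\Bigr)^{1/2}\in[1,\infty]
\end{equation}
depends only on the moduli $|\lambda_n|$. We have
\begin{equation}\label{sig}
\|\sigma\|_s\asymp\|b\|_{\ell^2}\quad(1\le s<3),\qquad
\|\sigma\|_\infty^2\asymp\sigma^2(1)\asymp\sum(n+1)^2b_n^2 .
\end{equation}
It suffices to check this for finite sums. The case $s=2$ is \eqref{orth}. The
case $2<s<3$ follows from Minkowski's inequality and \eqref{h3}, and then the
case $s<2$ follows from \eqref{hol}. For $s=\infty$ use \eqref{h1}.

\begin{theorem}\label{ran}
Let $1\le p\le\infty$. The system $\cE(\Lambda_\eps)$ is almost surely
complete in $X_p$ if $\|\sigma\|_{p'}=\infty$, and almost surely incomplete if
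$\|\sigma\|_{p'}<\infty$. In particular, the condition for almost sure
completeness is \eqref{crit} when $3/2<p\le\infty$, and it is
$\sum n^2b_n^2=\infty$ when $p=1$.
\end{theorem}

The coefficients $c_n$ of $\Lambda_\eps$ are not independent, but we shall
rearrange \eqref{ser} into a martingale. We use a consequence of Azuma's
inequality \cite{Az}: if $\xi_j$ depends only on $\eps_0,\dots,\eps_{j-1}$ and
$|\xi_j|\le w_j$, where the $w_j$ are constants, then
\begin{equation}\label{az}
\Bigl(\E\Bigl|\sum\eps_j\xi_j\Bigr|^m\Bigr)^{1/m}
\lesssim\Bigl(\sum w_j^2\Bigr)^{1/2},\qquad1\le m<\infty .
\end{equation}
We also use the Paley--Zygmund inequality \cite{Ka}: for $Y\ge0$,
\begin{equation}\label{pz}
\Prob\bigl(Y\ge\tfrac12\E Y\bigr)\ge(\E Y)^2/(4\,\E Y^2).
\end{equation}

\begin{lemma}\label{mom}
Suppose that all $|z_j|\ge1$ and that $b_n$ decays exponentially. Let
$\phi=\sum c_nH_n$, where the $c_n$ are the coefficients \eqref{G} of
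$G(z)=\prod(1-\eps_jz/z_j)$. For $1\le s\le\infty$ there is $K>0$, depending
only on $q$ and $s$, such that
\begin{equation}\label{two}
\E\|\phi\|_s\le K\|\sigma\|_s,\qquad
\Prob\bigl(\|\phi\|_s\ge K^{-1}\|\sigma\|_s\bigr)\ge K^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_j(z)=\prod_{l<j}(1-\eps_lz/z_l)$, and let $c_{jk}$, $0\le k\le j$, be
its coefficients in the sense of \eqref{G}. The identity
$G=1-\sum_j\eps_jz\Pi_j/z_j$ corresponds to
\begin{equation}\label{mart}
\phi=1+\sum_{j=0}^\infty\eps_j\psi_j,\qquad
\psi_j=\sum_{k=0}^j\gamma_{jk}H_{k+1},\qquad
\gamma_{jk}=-e^{a(2k+1)}\frac{c_{jk}}{z_j},
\end{equation}
and $\psi_j$ depends only on $\eps_0,\dots,\eps_{j-1}$. To estimate it, put
\begin{equation}\label{beta}
\beta_j=b_{j+1}+\max_{k\le j}b_ke^{-a(j-k)/2},\qquad\text{so that}\quad
\beta_j^2\lesssim\sum_kb_k^2e^{-a|j-k|}.
\end{equation}
Let $k\le j$ and $m=j+1-k$. By monotonicity,
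\[
r_j^{-1}\le(r_k\cdots r_j)^{-1/m}=(b_{j+1}/b_k)^{1/m}e^{-a(j+k+1)},
\]
and hence
\[
b_k/r_j\le\max(b_k,b_{j+1})\,e^{-a(j+k+1)}\le\beta_j\,e^{-a(j+3k+2)/2}.
\]
Apply \eqref{k2} with $\tau=3a/2$ to the finite product $\Pi_j$. It gives the
same bound for $|c_{jk}|/r_j$, up to a constant. Therefore
$|\gamma_{jk}|\lesssim\beta_je^{-a(j-k)/2}$. In particular, the double series
in \eqref{mart} converges absolutely and uniformly, and by \eqref{h2},
\begin{equation}\label{psi}
|\psi_j(x)|\lesssim\beta_j\bigl(1+|u_j(x)|\bigr).
\end{equation}
From \eqref{beta} and \eqref{h2} we get
$\sum\beta_j^2(1+|u_j|)^2\lesssim\sum b_k^2(1+u_k^2)$. So \eqref{az} yields
\begin{equation}\label{up}
\bigl(\E|\phi(x)|^m\bigr)^{1/m}\lesssim\|b\|_{\ell^2}+\sigma(x).
\end{equation}
By Minkowski's inequality and \eqref{sig},
\begin{equation}\label{up2}
\bigl(\E\|\phi\|_s^m\bigr)^{1/m}\lesssim\|\sigma\|_s,\qquad1\le s\le m<\infty .
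\end{equation}
This proves the first inequality in \eqref{two} for $s<\infty$. The case
$s=\infty$ is proved in Section 8.

For the second inequality, expand $\phi(x)$ in the orthonormal system of
finite products of distinct $\eps_j$. The product $\eps_0\cdots\eps_{n-1}$
occurs only in $c_n$, and its coefficient in $\phi(x)$ has modulus
$b_n|H_n(x)|$. Bessel's inequality gives
\begin{equation}\label{low}
\E|\phi(x)|^2\gtrsim\sigma^2(x).
\end{equation}
It follows that $\E\|\phi\|_s^s\gtrsim\|\sigma\|_s^s$ for $2\le s<\infty$. The
same is true for $1\le s<2$. Indeed, \eqref{hol} for the measure
$\Prob\times\mu$, together with \eqref{low}, \eqref{up2} and \eqref{sig},
gives $\E\|\phi\|_1\gtrsim\|b\|_{\ell^2}\asymp\|\sigma\|_s$. For $s<\infty$ we
now apply \eqref{pz} to $Y=\|\phi\|_s^s$, using \eqref{up2} with $m=2s$. For
$s=\infty$ we apply it to $Y=|\phi(1)|^2$, using \eqref{low}, \eqref{up} with
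$m=4$, and \eqref{sig}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ran}]
If $b_n/n$ is unbounded, then $\|\sigma\|_{p'}=\infty$ and every
$\cE(\Lambda_\eps)$ is complete. So let $b_n=O(n)$. By Corollary
\ref{cor}(b) we may move the frequencies with $|\lambda_n|<1$ to the unit
circle, which does not change the $b_n$.

By Theorem \ref{Lp}, $\cE(\Lambda_\eps)$ is incomplete exactly when the
functional $u_n\mapsto c_n$ is bounded on the polynomials in the norm of
$X_p$. The $c_n$ are continuous functions of $\eps$, so this event is
measurable. It does not depend on any finite set of signs, by Corollary
\ref{cor}(b), and so its probability is $0$ or $1$.

For $0<h<1$, replacing $z_j$ by $z_j/h$ multiplies both $b_n$ and $c_n$ by
$h^n$. Hence Lemma \ref{mom} applies to $\phi_h=\sum h^nc_nH_n$ and to the
corresponding function $\sigma_h$. Let $h\uparrow1$ along a sequence; then
$\|\sigma_h\|_{p'}\uparrow\|\sigma\|_{p'}$.

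If $\|\sigma\|_{p'}<\infty$, Fatou's lemma shows that
$\liminf\|\phi_h\|_{p'}<\infty$ almost surely. A weak-star limit point of a
bounded subsequence is then an element of $X_p^*$ with the series \eqref{ser},
and the system is incomplete. If $\|\sigma\|_{p'}=\infty$, then
$\limsup\|\phi_h\|_{p'}=\infty$ with probability at least $K^{-1}$. By
\eqref{contr} and Theorem \ref{Lp} the system is complete with positive
probability, and so with probability one.
\end{proof}

We can now show that Theorem \ref{L2} has no counterpart in terms of moduli
for any other exponent.

\begin{theorem}\label{no}
For every $p\in[1,\infty]$, $p\ne2$, there are a sequence $\Lambda$ and signs
$\eps_n$ such that exactly one of the systems $\cE(\Lambda)$ and
$\cE(\Lambda_\eps)$ is complete in $X_p$.
\end{theorem}

\begin{proof}
Let $\phi\in L^1_\rho$ not be a polynomial. Then $F_\phi$ is transcendental of
order zero, and we take for $Z=i\Lambda$ its infinite sequence of zeros. The
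series \eqref{ser} is that of a nonzero multiple of $\phi$. Thus
$\cE(\Lambda)$ is incomplete in $X_p$ if and only if $\phi\in L^{p'}_\rho$.

Let $p>3/2$. By Theorem \ref{ran} and \eqref{k3}, $\cE(\Lambda_\eps)$ is
almost surely incomplete if $\phi\in L^2_\rho$ and almost surely complete
otherwise. It suffices to choose $\phi$ in exactly one of the spaces
$L^2_\rho$ and $L^{p'}_\rho$.

Let $p\le3/2$. By \eqref{h3} we can choose $n_k$ with $n_{k+1}>n_k+2$ and
$\|u_{n_k}\|_3\ge k^3$. The function
\[
\phi=\sum_{k=1}^\infty k^{-2}\,(u_{n_k+2}-u_{n_k})
\]
is continuous by \eqref{h2}, so $\cE(\Lambda)$ is incomplete. Suppose that
$\|\sigma\|_3<\infty$. Then $b_n\|u_n\|_3$ is bounded. By \eqref{h2} we have
$\|u_n\|_3\lesssim(1+|n-l|)\|u_l\|_3$, so \eqref{k2} shows that
$|c_n|\,\|u_n\|_3$ is bounded too. This is false for $n=n_k$. Hence
$\|\sigma\|_{p'}\ge\|\sigma\|_3=\infty$, and $\cE(\Lambda_\eps)$ is almost
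surely complete.
\end{proof}

\begin{remark}
The first paragraph of this proof shows that every integrable function other
than a polynomial occurs in \eqref{ser}, up to a constant factor. Any criterion
for completeness in $L^p_\rho$ must therefore decide, as Theorem \ref{Lp}
requires, whether a given $q$-Hermite series belongs to $L^{p'}_\rho$. For
zeros with fixed moduli and random arguments in Fock type spaces, see Kononova
\cite{Ko}.
\end{remark}

\section{Bases of $q$-Exponential Functions}

In this section the $\lambda_n$ are distinct. We define $\delta_n=t_n-n$, that
is,
\[
\max(1,|\lambda_n|)=q^{-(n+\delta_n)/2},
\]
and consider the two conditions
\begin{gather}
\inf_{m\ne n}\frac{|\lambda_m-\lambda_n|}{r_n}>0,\label{S}\\
\sup_{n\ge0}\ \Bigl|\frac1N\sum_{j=n}^{n+N-1}\delta_j\Bigr|<\frac12
\qquad\text{for some }N\ge1.\label{Av}
\end{gather}
Since $\delta_{j+1}\ge\delta_j-1$, condition \eqref{Av} forces $\delta_n$ to
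be bounded. A system $\{f_n\}$ is \emph{uniformly minimal} if the distance
from $f_n/\|f_n\|$ to the span of the other elements is bounded below.
Equivalently, there are biorthogonal functionals $\phi_n$ with
$\sup\|f_n\|\,\|\phi_n\|<\infty$. A system which is a Schauder basis in some
order is complete and uniformly minimal.

\begin{theorem}\label{bas}
For $1\le p\le\infty$ the following statements are equivalent.

{\rm(i)} $\cE(\Lambda)$ is complete and uniformly minimal in $X_p$.

{\rm(ii)} $\cE(\Lambda)$, arranged by nondecreasing $|\lambda_n|$, is a
Schauder basis of $X_p$.

{\rm(iii)} $3/2<p<3$, and conditions \eqref{S} and \eqref{Av} hold.

\noindent
In this case the normalized system is also a Riesz basis of $L^2_\rho$.
\end{theorem}

We begin with some notation. Normalize the system by
\begin{equation}\label{fn}
f_n=e^{-at_n^2}e(\cdot,z_n)=\sum_kT_{kn}u_k,\qquad
|T_{kn}|\le e^{-a(k-t_n)^2},
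\end{equation}
where equality holds if $|z_n|\ge1$. Then $\|f_n\|_2\asymp1$, and
$\|f_n\|_{5/2}\lesssim1$ by \eqref{h3}. By \eqref{hol},
\begin{equation}\label{fl}
\|f_n\|_p\gtrsim1,\qquad1\le p\le\infty .
\end{equation}
If $\sum1/r_j<\infty$, let $G_n$ be the canonical product of
$Z\setminus\{z_n\}$ and put
\begin{equation}\label{Fn}
F_n(z)=e^{at_n^2}\,\frac{G_n(z)}{G_n(z_n)}=\sum_ke^{-ak^2}D_{nk}z^k .
\end{equation}
A direct computation gives
\begin{equation}\label{bd}
b_n=\exp\Bigl(a\sum_{j<n}(1-2\delta_j)\Bigr),
\end{equation}
and shows that the numbers \eqref{bn} of $Z\setminus\{z_n\}$ are $b_nB_{nk}$,
$k\ge0$, where
\begin{equation}\label{B}
B_{nk}=
\begin{cases}
\exp\bigl(-a\sum_{k\le j<n}(1-2\delta_j)\bigr),&k\le n,\\[2pt]
\exp\bigl(-a\sum_{n<j\le k}(1+2\delta_j)\bigr),&k\ge n .
\end{cases}
\end{equation}

Under \eqref{S} we have $\sum1/r_j<\infty$ and the standard estimate
(cf.\ \cite{BDHK}, \cite{Mi})
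\begin{equation}\label{Gn}
|G_n(z_n)|\asymp\frac{r_n^n}{r_0\cdots r_{n-1}}=b_n\,e^{at_n^2-a\delta_n^2}.
\end{equation}
Indeed, a comparison of areas shows that the number of $t_j$ in an interval of
unit length is bounded. The quotient of the first two expressions in
\eqref{Gn} is the product over $j\ne n$ of $|z_n-z_j|/\max(r_j,r_n)$. These
factors lie between two positive constants, and for $|z_n|\ge1$ they differ
from $1$ by at most $e^{-2a|t_j-t_n|}$. The sum of these deviations is bounded
uniformly in $n$, which proves \eqref{Gn}.

\begin{lemma}\label{inv}
Assume \eqref{S} and \eqref{Av}. Then $\cE(\Lambda)$ is complete in every
$X_p$, and for some $\tau>0$
\begin{equation}\label{dec}
|T_{kn}|+|D_{nk}|\lesssim e^{-\tau|n-k|}.
\end{equation}
The $f_n$ form a Riesz basis of $L^2_\rho$ with the biorthogonal system
$\phi_n=\sum_kD_{nk}H_k$, and
\begin{equation}\label{Hk}
H_k=\sum_nT_{kn}\phi_n .
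\end{equation}
\end{lemma}

\begin{proof}
The $\delta_n$ are bounded, and \eqref{Av} and \eqref{B} give
$B_{nk}\lesssim e^{-\tau|n-k|}$ for some $\tau>0$. Now \eqref{dec} follows
from \eqref{fn}, \eqref{Gn}, and \eqref{k2} applied to $G_n$. Since
$b_n=1/B_{n0}$ grows exponentially, the system is complete by Corollary
\ref{cor}(a).

The matrices $T$ and $D$ are bounded on $\ell^2$. We have $DT=I$, because
\[
\langle f_m,\phi_n\rangle=e^{-at_m^2}F_n(z_m)=\delta_{mn}.
\]
Completeness in $L^2_\rho$ means that $T$ has dense range. Hence $TD=I$ as
well, which gives the Riesz basis property and \eqref{Hk}.
\end{proof}

\begin{lemma}\label{big}
If $3\le p\le\infty$ and $\cE(\Lambda)$ is uniformly minimal in $X_p$, then it
is incomplete in $X_p$.
\end{lemma}

\begin{proof}
Let $m$ be a large integer and suppose that $m\le t_n\le m+4$. Write
$z_n=e^{2am}w$, where $1\le|w|\le e^{8a}$. By \eqref{exp}, $f_n$ is a multiple
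of
\[
g_n=\sum_{l\ge-m}e^{-al^2}w^lu_{m+l}.
\]
The first inequality in \eqref{h2} shows that, uniformly on $[-1,1]$,
\begin{equation}\label{gn}
g_n=\alpha_0u_m+\alpha_1u_{m+1}+O(1),
\end{equation}
where $\alpha_0$ and $\alpha_1$ are the sums of $e^{-al^2}w^l$ over the even
and the odd $l\ge-m$, respectively. As $m\to\infty$, we have
$\alpha_0\pm\alpha_1=\Theta(\pm w)+o(1)$ uniformly in $w$, where by Jacobi's
triple product identity
\[
\Theta(w)=\sum_{l=-\infty}^\infty e^{-al^2}w^l
=(q^{1/2},-q^{1/4}w,-q^{1/4}/w;q^{1/2})_\infty .
\]
All zeros of $\Theta$ are negative, so $\Theta(w)$ and $\Theta(-w)$ never
vanish together. Thus $\max(|\alpha_0|,|\alpha_1|)\gtrsim1$ for large $m$. The
polynomials $u_m$ and $u_{m+1}$ have opposite parity and $\mu$ is even, so
\[
\|\alpha_0u_m+\alpha_1u_{m+1}\|_p
\ge\max\bigl(|\alpha_0|\,\|u_m\|_3,\ |\alpha_1|\,\|u_{m+1}\|_3\bigr)\to\infty
\]
by \eqref{h3}. In view of \eqref{gn}, all the unit vectors $f_n/\|f_n\|_p$
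with $m\le t_n\le m+4$ lie within $o(1)$ of the plane spanned by $u_m$ and
$u_{m+1}$.

Any three of them would have a linear combination of norm $o(1)$ whose largest
coefficient has modulus one. Uniform minimality excludes this. So $[m,m+4]$
contains at most two of the $t_n$ for large $m$, and $t_{n+2}\ge t_n+3$ for
large $n$. Then $\delta_n\to+\infty$, and the system is incomplete by
\eqref{bd} and Corollary \ref{cor}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bas}]
We have already noted that (ii) implies (i).

Assume (iii), and put $S_Nf=\sum_{n\le N}\langle f,\phi_n\rangle f_n$, with
$\phi_n$ from Lemma \ref{inv}. By \eqref{fn} and \eqref{Hk},
\[
S_Nf-P_Nf=\Bigl(\sum_{n\le N<k}-\sum_{k\le N<n}\Bigr)
T_{kn}\,\langle f,\phi_n\rangle\,u_k .
\]
Since $p,p'<3$, the norms $\|u_k\|_p$ and $\|\phi_n\|_{p'}$ are bounded, by
\eqref{h3} and \eqref{dec}. The sum of $|T_{kn}|$ over the two ranges is
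bounded uniformly in $N$, again by \eqref{dec}. Hence the $S_N$ are uniformly
bounded on $X_p$, by Lemma \ref{herm}. Together with completeness this proves
(ii).

Assume (i). Then $p<3$ by Lemma \ref{big}. Let $\phi_n\in X_p^*$ be
biorthogonal to the $f_n$; by \eqref{fl}, $\|\phi_n\|_{p'}\lesssim1$. The
system with $f_n$ omitted is incomplete. So, by Theorem \ref{Lp},
$\sum1/r_j<\infty$ and $F_n$ is the transform \eqref{tr} of an element of
$X_p^*$. A complete system has only one biorthogonal system, so this element
is $\phi_n$. Thus $D_{nk}=\langle u_k,\phi_n\rangle$.

The map $\phi\mapsto\{\langle u_k,\phi\rangle\}$ is bounded from $L^2_\rho$ to
$\ell^2$. By \eqref{h3} it is also bounded from $L^r_\rho$ to $\ell^\infty$
for every $r>3/2$. Since $p'>3/2$, the Riesz--Thorin theorem (or inclusion, if
$p'\ge2$) gives an exponent $2\le s<\infty$ such that
\begin{equation}\label{Ds}
\sup_n\sum_k|D_{nk}|^s<\infty .
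\end{equation}

We first deduce \eqref{S}. By \eqref{Fn} and \eqref{Ds},
$|F_n(z)|\lesssim e^{at^2}$ for $|z|=e^{2at}$. If $|z_n|\ge1$, it follows that
the function
\[
w\mapsto e^{-at_n^2}\,w^{-\lfloor t_n\rfloor}F_n(z_nw)
\]
is bounded on $|w-1|\le1/2$ uniformly in $n$. It equals $1$ at $w=1$, so by
Schwarz's lemma it has no zeros in a fixed neighborhood of that point. As
$F_n(z_m)=0$ for $m\ne n$, and only finitely many $z_n$ lie in the unit disc,
this proves \eqref{S}.

We may now use \eqref{Gn}. With \eqref{k3} for $G_n$ and \eqref{Ds}, it gives
\[
M:=\sup_n\,e^{sa\delta_n^2}\sum_kB_{nk}^s<\infty .
\]
Since $B_{nn}=1$, the $\delta_n$ are bounded. By \eqref{B},
$B_{nk}=B_{nl}B_{lk}$ whenever $l$ lies between $n$ and $k$. Summing the $s$th
powers over these $l$, we get
\[
(|n-k|+1)\,B_{nk}^s\le M^2 .
\]
Hence both sums $\sum_{j=n}^{n+N-1}(1\pm2\delta_j)$ tend to $+\infty$ as
$N\to\infty$, uniformly in $n$. This implies \eqref{Av}.

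Finally, Lemma \ref{inv} now applies, and \eqref{Hk} and \eqref{dec} show that
$\|H_k\|_{p'}$ is bounded. By \eqref{h3} this requires $p'<3$, that is,
$p>3/2$. So (iii) holds. The last assertion of the theorem is contained in
Lemma \ref{inv}.
\end{proof}

\begin{remark}\label{rem6}
Under the identification in Remark \ref{rem4}, the equivalence of
\eqref{S}--\eqref{Av} with the Riesz basis property in $L^2_\rho$ is Theorem
1.1 of \cite{BDHK}; see also \cite{BMS} and \cite{BL}. The same kind of
condition describes complete interpolating sequences in the small Fock spaces
with other exponents \cite{Mi}. Those spaces are defined by area integrals and
are not the spaces $\{F_\phi:\phi\in X_p^*\}$. What Theorem \ref{bas} adds is
the solution of the basis problem in $X_p$ for all $p\ne2$, and the fact that
completeness and uniform minimality already suffice.
\end{remark}

\section{Examples}

Consider first the real frequencies
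\begin{equation}\label{ex}
0,\qquad q^{1/4-m-\eta_m},\qquad-q^{1/4-m-\eta_{-m}},\qquad m=1,2,\dots,
\end{equation}
assumed distinct. The orthogonal system of Bustoz and Suslov is of this form
with $\eta_m\to0$ as $|m|\to\infty$ \cite[Theorem 5.5]{BS}. Suppose, more
generally, that
\begin{equation}\label{qkad}
\limsup_{|m|\to\infty}|\eta_m|<1/4 .
\end{equation}
For large $m$ the numbers $t_{2m-1}$ and $t_{2m}$ are $2m-1/2+2\eta_{\pm m}$,
in some order, so
\[
\delta_{2m-1}+\delta_{2m}=2(\eta_m+\eta_{-m}).
\]
Thus \eqref{S} and \eqref{Av} hold. The system is complete in every $X_p$, and
it is a basis exactly for $3/2<p<3$. This contains the completeness theorem of
\cite{BS}, and \eqref{qkad} is the analog of \eqref{kad}.

If all $\eta_m$ equal a constant $\eta$, then \eqref{bd} gives
$b_n\asymp q^{(\eta-1/4)n}$. The system is complete in $L^2_\rho$ if and only
if $\eta\le1/4$, and it is a basis there if and only if $|\eta|<1/4$. Since
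the $b_n$ increase when the moduli decrease, the system \eqref{ex} is complete
in $L^2_\rho$ whenever all $\eta_m\le1/4$. This is the analog of \eqref{lev}.

For a finer example, let
\[
|\lambda_n|=q^{-n/2-1/4}\,(1+\gamma/n)
\]
for large $n$, where $\gamma$ is real. Then $b_n\asymp n^{-\gamma}$. Whatever
the arguments of the $\lambda_n$, the system is complete in $L^2_\rho$ if and
only if $\gamma\le1/2$. For $1/2<\gamma<3/2$ we have
$\sigma(\cos\theta)\asymp(\sin\theta)^{\gamma-3/2}$. Here the upper bound
follows from \eqref{h1}, and the lower bound follows from \eqref{un}, which
gives $u_n(\cos\theta)\gtrsim n+1$ for $n\theta\le1$. By Theorem \ref{ran},
$\cE(\Lambda_\eps)$ is almost surely complete in $X_p$ if and only if
\[
\gamma\le\max\Bigl(\frac12,\ \frac3p-\frac32\Bigr).
\]

\section{Appendix: Estimate of the Uniform Norm}

It remains to prove that $\E\|\phi\|_\infty\lesssim\|\sigma\|_\infty$ in Lemma
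\ref{mom}. Put $w_j=(j+1)\beta_j$ and $W^2=\sum w_j^2$. By \eqref{beta} and
\eqref{sig}, $W\lesssim\|\sigma\|_\infty$. Reversing all the signs changes
$\phi(x)$ to $\phi(-x)$, so it is enough to consider $0\le\theta\le\pi/2$.

By \eqref{psi} and \eqref{h1}, the trigonometric polynomials
$\psi_j(\cos\theta)$ and $\sin\theta\,\psi_j(\cos\theta)$, of degree at most
$j+2$, are $O(w_j)$ and $O(\beta_j)$, respectively. Bernstein's inequality,
applied to both, gives
\[
\Bigl|\frac d{d\theta}\psi_j(\cos\theta)\Bigr|
\lesssim w_j\min(j+1,\,1/\theta).
\]
Consequently the functions
$v_j(\theta)=\psi_j(\cos\theta)-\psi_j(1)e^{-(j+1)\theta}$ satisfy
\begin{equation}\label{vj}
|v_j(\theta)|\lesssim w_j\,\chi\bigl((j+1)\theta\bigr),\qquad
|\theta v_j'(\theta)|\lesssim w_j,\qquad\chi(y)=\min(y,1/y).
\end{equation}
We split \eqref{mart} as
\[
\phi(\cos\theta)=1+\sum_j\eps_j\psi_j(1)\,e^{-(j+1)\theta}+R(\theta),
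\qquad R=\sum_j\eps_jv_j .
\]
By Abel summation, the first sum is bounded in modulus by
$\sup_N|\sum_{j\le N}\eps_j\psi_j(1)|$. The expectation of this supremum is
$O(W)$, by Doob's maximal inequality and \eqref{az}.

Since $R(0)=0$, we have $\max|R|^4\le4\int_0^{\pi/2}|R|^3|R'|\,d\theta$. By
H\"older's inequality, \eqref{az} and \eqref{vj},
\begin{align*}
\E\max|R|^4
&\le4\int_0^{\pi/2}\bigl(\E|R|^4\bigr)^{3/4}
\bigl(\E|\theta R'|^4\bigr)^{1/4}\,\frac{d\theta}\theta\\
&\lesssim W^2\sum_jw_j^2\int_0^\infty\chi^2\bigl((j+1)\theta\bigr)\,
\frac{d\theta}\theta=W^4 .
\end{align*}
Thus $\E\|\phi\|_\infty\lesssim1+W\lesssim\|\sigma\|_\infty$, and the proof of
Lemma \ref{mom} is complete.

\end{document}
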